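\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{A Nearly Optimal Crossing Lemma for Jordan Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two curves in the plane touch if they have exactly one common point and do not cross there. Pach, Rubin, and Tardos showed that $n$ curves with $T\gg n$ touching pairs have far more than $T$ crossings, and conjectured that they always have $\Omega(T\log(T/n))$. Their lower bound exceeds $T$ by a factor of $(\log\log(T/n))^{1/504}$ in general, and by roughly $\sqrt{\log(T/n)}$ for $x$-monotone curves.

We prove the conjecture for $x$-monotone curves, and hence also for convex curves. The bound is tight.

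For arbitrary Jordan curves we prove it up to a doubly logarithmic factor: there are $\Omega(T\log(T/n)/\log\log(T/n))$ crossings. It follows that $n$ pairwise intersecting closed curves have at least $(1-O(\log\log n/\log n))\,n^2$ intersection points.
\end{abstract}

\section{Introduction}

The crossing lemma~\cite{ACNS,Leighton} says that a graph with many more edges than vertices has many more crossings than edges. It has a counterpart in which curves take the place of vertices and touching pairs take the place of edges. Consider $n$ curves with $T$ touching pairs and $X$ crossings, and let $d:=T/n$. If $X=0$, the touching pairs form a planar graph and $d$ is bounded. How fast must $X/T$ grow with $d$?

The question goes back to Richter and Thomassen~\cite{RT}, who conjectured that $n$ pairwise intersecting closed curves have at least $(1-o(1))n^2$ intersection points. Only touching pairs can bring this count below $n(n-1)$. Pach, Rubin, and Tardos confirmed the conjecture~\cite{PRTsoda}, and then showed that $X=\Omega(T(\log\log d)^{1/504})$ for every family with large $d$~\cite{PRTadv}. They conjectured that the correct bound is $X=\Omega(T\log d)$, which would match a construction of Fox, Frati, Pach, and Pinchasi~\cite{FFPP}.

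Stronger lower bounds are known under extra assumptions. For \emph{bi-infinite $x$-monotone} curves we have $X=\Omega(T\sqrt{\log d/\log\log d})$~\cite{PRTcpc}. The full logarithm is known if such curves are moreover \emph{separated} into two classes, one lying entirely above the other~\cite{FFPP}. If any two curves have a \emph{bounded number of common points}, the gain is polynomial in $d$~\cite{Bechler}; see~\cite{AK} for recent work on tangencies in this setting. To our knowledge, the conjecture has remained open even for $x$-monotone curves.

Our approach comes from the work of Biedl, Chimani, Derka, and Mutzel~\cite{BCDM} on graphs of bounded pathwidth. They walk along a decomposition and collect vertices that attach to the same three anchors into a \emph{cluster}. A cluster with $m$ members contains a $K_{3,m}$ and thus forces $\Omega(m^2)$ crossings. Their lower bound then follows by limiting how many clusters can claim the same crossing. In our clusters the members are curves that touch the same two anchor curves, and the boundary of the surrounding cell serves as the third anchor. Here many clusters may claim one crossing. We control this overlap by exchanging roles: any two members of a cluster are the anchors of other clusters.

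\subparagraph*{Contribution.}
For $x$-monotone curves we settle the conjecture (see Section~\ref{sec:mono}):
\begin{itemize}
\item We have $X=\Omega(T\log d)$, and this is tight.
\item The same bound holds for convex curves, and for all curves that consist of a bounded number of $x$-monotone arcs.
\end{itemize}
For arbitrary curves we obtain the following (see Section~\ref{sec:general}):
\begin{itemize}
\item We have $X=\Omega(T\log d/\log\log d)$. This improves the factor in~\cite{PRTadv} exponentially, but falls short of the general conjecture by a factor of $\log\log d$.
\item The error term in the Richter--Thomassen bound is $O(n^2\log\log n/\log n)$, and $O(n^2/\log n)$ for convex curves.
\end{itemize}
Counting crossings at many scales is already the strategy of~\cite{FFPP,PRTcpc,PRTsoda,PRTadv}, and separators are used in~\cite{PRTadv}. The only substantial result that we use without proof is a theorem on planar separators~\cite{KMS}.

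\section{Preliminaries}\label{sec:prelim}

A \emph{curve} is a simple arc or a simple closed curve in the plane. It is \emph{monotone} if it meets every vertical line at most once. We always consider $n$ curves in \emph{general position}: any two have finitely many common points, no three have a common point, and none passes through an endpoint of another. At a common point, two curves either \emph{cross} or are \emph{tangent}. They \emph{touch} if they have exactly one common point and are tangent there. We write $T$ for the number of touching pairs and $X$ for the number of crossing points, and put
\[
 d:=T/n, \qquad K:=(X+T)/T .
\]
Logarithms are binary, and all implied constants are absolute. We assume throughout that $d$ exceeds a sufficiently large constant. Our goal is to bound $K$ from below, so we may also assume that $K\le\log d$. As usual, we may take the curves to be polygonal; monotone curves stay monotone.

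\subparagraph*{Contacts.}
Open every closed curve at a point that lies on no other curve. Give each curve a random orientation and a random color, red or blue. A touching point is a \emph{contact} if its two curves have different colors, pass through it in the same direction, and the red one is to the left of the blue one. This happens with probability $1/8$. Monotone curves are instead all oriented from left to right, and the probability is $1/4$. We fix a choice with at least $T/8$ contacts, and pull the curves apart at all other tangencies. Curves of the same color now meet only in crossings. The two curves through a contact have no other common point.

\subparagraph*{Pieces and cells.}
A \emph{division} of a plane graph $G$ is a collection of subgraphs, called \emph{regions}, that cover all edges. A \emph{boundary vertex} is a vertex that lies in more than one region. A \emph{hole} of a region is a face of the region that is not a face of $G$. We use recursive divisions with few holes.

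\begin{theorem}[Klein, Mozes, and Sommer~\cite{KMS}]\label{thm:kms}
There is a constant $c_0$ with the following property. Let $G$ be a simple plane triangulation with $V$ vertices, and let $c_0\le r_1<\dots<r_k\le V$ with $r_{i+1}\ge 2r_i$. Then $G$ has divisions $\mathcal R_1,\dots,\mathcal R_k$, where $\mathcal R_i$ arises by dividing the regions of $\mathcal R_{i+1}$, such that $\mathcal R_i$ has at most $c_0V/r_i$ regions. Each of them has at most $r_i$ vertices, at most $c_0\sqrt{r_i}$ boundary vertices, and at most $c_0$ holes, and all its boundary vertices lie on its holes.
\end{theorem}

We translate this into a statement about curves. A \emph{piece} is a subarc of a curve that includes its first point and excludes its last. These two points are its \emph{ends}.

\begin{lemma}\label{lem:cells}
There is a constant $c\ge1$ with the following property. Let $cK^2\le r_1<\dots<r_k\le d/64$ with $r_{i+1}\ge 2r_i$. After shortening the curves and disregarding some contacts, at least $T/16$ contacts remain, and for each \emph{level} $i\in\{1,\dots,k\}$ we can partition the curves into pieces and group these pieces into \emph{cells} such that:
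\begin{enumerate}
\item[(a)] There are at most $cKT/r_i$ cells. Each has at most $c\sqrt{r_i}$ pieces, and these carry at most $r_i$ crossings and contacts in total.
\item[(b)] Each piece meets at most $c\sqrt{r_i}$ other pieces. Each contact is an interior point of two pieces of the same cell. No end of a piece is an interior point of another piece.
\item[(c)] In each cell, every end of a piece is assigned to one of at most $c$ \emph{holes}. Two ends assigned to the same hole coincide, or can be joined by an arc whose interior avoids all pieces of the cell.
\item[(d)] If $i<k$, then each piece is contained in a piece of level $i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
View the curves as a plane graph whose vertices are the crossings, contacts, and endpoints. Subdivide every edge twice and add edges to obtain a simple triangulation. It has $V=O(X+T+n)=O(KT)$ vertices, and $V\ge T/8\ge r_k$. Apply Theorem~\ref{thm:kms}, and call the boundary vertices of $\mathcal R_i$ the \emph{cuts} of level $i$. Every cut of level $i+1$ is a cut of level $i$.

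A vertex that is not a cut belongs to one region, and so do all its edges. Hence a subarc of a curve without a cut in its interior lies in one region. Delete the part of each curve before its first and after its last cut of level $k$, or the whole curve if it has no such cut. This removes at most $2nr_k\le T/32$ contacts. Next, disregard the contacts that are cuts of level~$1$. There are at most $c_0^2V/\sqrt{r_1}$ of them, which is at most $T/32$ if $c$ is large. So at least $T/16$ contacts remain.

The pieces of level $i$ run between consecutive cuts of level $i$. Assign each piece to a region that contains it, and let a cell consist of the pieces assigned to one region. A cut is the first point of at most two pieces, so a cell has at most $2c_0\sqrt{r_i}$ pieces. A piece meets at most one other piece in its first point, and all other pieces that it meets belong to its cell. Both its ends lie on holes of the region. The four claims follow.
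\end{proof}

\subparagraph*{Connectors.}
Fix a level. Any two contacts on the same piece $a$ form a \emph{connector}. If $a$ has the first of them with $b$ and the second with $b'$, we denote the connector by $(b,a,b')$. We call $a$ its \emph{carrier} and $b,b'$ its \emph{anchors}, and say that it \emph{uses} the two contacts. The anchors have the same color, belong to different curves, and lie in the cell of $a$.

Both proofs rest on the following exchange of roles. If $(b,a,b')$ and $(b,a',b')$ are connectors, then $a$ and $a'$ are the anchors of two further connectors, one carried by $b$ and one by $b'$. We will also need that many contacts form many connectors.

\begin{observation}\label{obs:count}
Let $Q$ be a set of contacts in a cell with $N$ pieces. If at most $Z$ connectors use two contacts of $Q$, then $|Q|\le N+\sqrt{2NZ}$.
\end{observation}

\begin{proof}
Let $q_a$ be the number of contacts of $Q$ on the red piece $a$. These numbers sum to $|Q|$, so $2Z\ge\sum_a q_a(q_a-1)\ge |Q|^2/N-|Q|$.
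\end{proof}

\section{Tight Bound for Monotone Curves}\label{sec:mono}

Let all curves be monotone. After a slight rotation, the contacts have distinct $x$-coordinates. We apply Lemma~\ref{lem:cells} with the single level $r:=\lfloor d/64\rfloor$, which is possible since $K\le\log d$, and consider one cell.

The plan is to halve the cell repeatedly by vertical lines and to form clusters at each line. Seen from a typical contact, the clusters grow from size $1$ to size $r^{1/4}$ as we move to wider slabs. The contact pays about one unit whenever their size doubles. We show that the payments in the cell total $O(r)$.

A \emph{switch} of a pair $\{b,b'\}$ of equally colored pieces is a crossing of $b$ and $b'$, or an end of one of them. Let $S$ be the number of switches, summed over all such pairs in the cell. By Lemma~\ref{lem:cells}(a) we have $S\le r+4\binom{c\sqrt r}{2}=O(r)$.

\begin{observation}\label{obs:switch}
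The anchors of a connector have a switch in the closed vertical strip bounded by its two contacts.
\end{observation}

\begin{proof}
Let $(b,a,b')$ be the connector, say with $a$ red. If neither anchor has an end in the strip, then both span it. Each of them lies strictly below $a$ except at its contact. So $b$ is above $b'$ at the first contact and below $b'$ at the second, and the two cross in between.
\end{proof}

Take a complete binary tree of height $L:=\lceil\log r\rceil$, with leaves at height $0$, and associate a vertical \emph{slab} with each node. The root gets the whole plane. The slab of each inner node is divided between its children by a vertical line that avoids all contacts and switches. We choose the lines such that each leaf slab contains at most one contact. A node \emph{splits} a pair of equally colored pieces if the slabs of both its children contain a switch of the pair. A pair is split by at most as many nodes as it has switches.

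A connector \emph{lies at} the lowest node whose slab contains both its contacts. A \emph{cluster} is the set of all connectors that lie at the same node and have the same first anchor and the same second anchor.

\begin{lemma}\label{lem:monocluster}
Suppose that a contact $t$ is used by a connector in a cluster of size $m$ at node $v$. Then $t$ is used by $m-1$ connectors that lie at proper descendants of $v$ and whose anchors are split by $v$.
\end{lemma}

\begin{proof}
Let $(b,a,b')$ be the given connector and let $(b,a',b')$ be another member of its cluster. The contacts of $b$ with $a$ and $a'$ form a connector within the left child slab of $v$. The contacts of $b'$ with $a$ and $a'$ form a connector within the right child slab. By Observation~\ref{obs:switch}, the node $v$ splits $\{a,a'\}$. One of these two connectors uses $t$, and there are $m-1$ choices for $a'$.
\end{proof}

For a contact $t$ and $1\le h\le L$, let $m_h(t)$ be the largest size of a cluster at height $h$ that contains a connector using $t$, or $0$ if there is none. With $\log 0=-\infty$, define
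\[
 M_0(t):=0,\qquad M_h(t):=\max\{M_{h-1}(t),\ \log m_h(t)-h/8\}.
\]
Thus $M_h(t)$ records the growth of the clusters around $t$, discounted by $1/8$ per unit of height. The discount will make the overlap between different heights summable. Note that
\begin{equation}\label{eq:record}
 m_h(t)\le 2^{M_h(t)+h/8},\quad\text{with equality if } M_h(t)>M_{h-1}(t).
\end{equation}

We first bound the sum of the values $M_L(t)$ from above, and then show that most of them are large.

\begin{lemma}\label{lem:monoupper}
We have $\sum_t M_L(t)\le 270\,S$, where the sum is over the contacts of the cell.
\end{lemma}

\begin{proof}
Let $t$ be a contact and let $h$ be a height with $\delta_h:=M_h(t)-M_{h-1}(t)>0$. Then $m_h(t)\ge2$ by~\eqref{eq:record}. Apply Lemma~\ref{lem:monocluster} to a cluster of size $m_h(t)$ at height $h$, and let $t$ pay $\delta_h$ in equal shares to the resulting $m_h(t)-1$ connectors. By~\eqref{eq:record}, each share is at most
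\[
 2\delta_h/m_h(t)=2\,\delta_h\,2^{-M_h(t)-h/8}.
\]
In total, $t$ pays $M_L(t)$.

Consider a connector $\gamma$ that receives a payment. Let it lie at a node $u$ of height $i$, in a cluster of size $m$. Some proper ancestor of $u$ splits the anchors of $\gamma$. Let $v$ be the lowest such ancestor and let $j>i$ be its height. The \emph{account} of $\gamma$ consists of its unordered pair of anchors and the node $v$. All connectors of a cluster have the same account, and there are at most $S$ accounts.

Let $t$ be one of the two contacts used by $\gamma$. It can pay $\gamma$ only for heights $h\ge j$. For these we have $M_{h-1}(t)\ge M_i(t)$, and $\delta_h2^{-M_h(t)}\le\int_{M_{h-1}(t)}^{M_h(t)}2^{-y}\,dy$. Hence $t$ pays $\gamma$ at most
\[
 2\cdot2^{-j/8}\int_{M_i(t)}^{\infty}2^{-y}\,dy
 \;\le\; 3\cdot 2^{-j/8-M_i(t)}
 \;\le\; \frac{3\cdot2^{-(j-i)/8}}{m}.
\]
The last step uses $m\le m_i(t)$ and~\eqref{eq:record}. Summing over both contacts of all $m$ connectors, the cluster of $\gamma$ receives at most $6\cdot2^{-(j-i)/8}$.

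Now fix an account, with pair $\{a,a'\}$ and node $v$ of height $j$, and fix $i<j$. Suppose that a cluster with this account lies at a node $u$ of height $i$. The slab of $u$ contains a switch of $\{a,a'\}$ by Observation~\ref{obs:switch}, and no node strictly between $u$ and $v$ splits this pair. The subtree of each child of $v$ contains at most one such node $u$, since the lowest common ancestor of two of them would split the pair. Each node has at most two clusters for the pair, one for each order of the anchors. So at most four clusters at height $i$ have this account, and it receives at most $24\sum_{\ell\ge1}2^{-\ell/8}<270$ in total.
\end{proof}

\begin{lemma}\label{lem:monolower}
All but $O(r^{7/8}\sqrt{\log r})$ contacts $t$ of the cell satisfy $M_L(t)\ge(\log r-1)/8$.
\end{lemma}

\begin{proof}
If $m_h(t)\ge r^{1/4}$ for some $h$, then $M_L(t)\ge\frac14\log r-L/8\ge(\log r-1)/8$. Let $Q$ be the set of the remaining contacts. Every connector that uses a contact of $Q$ belongs to a cluster of size less than $r^{1/4}$. The slab of each cluster contains a switch of its anchors, and each switch lies in $L$ slabs of positive height. So there are at most $2SL=O(r\log r)$ clusters. Observation~\ref{obs:count}, with $N=O(\sqrt r)$ and $Z=O(r^{5/4}\log r)$, gives the claimed bound on $|Q|$.
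\end{proof}

\begin{theorem}\label{thm:mono}
There are constants $\varepsilon,d_0>0$ such that any $n$ monotone curves in general position with $T\ge d_0n$ touching pairs have at least $\varepsilon\,T\log(T/n)$ crossings.
\end{theorem}

\begin{proof}
There are $O(KT/r)$ cells. Since $K\le\log d$ and $r=\lfloor d/64\rfloor$, the exceptions in Lemma~\ref{lem:monolower} number $O(KTr^{-1/8}\sqrt{\log r})\le T/32$ in total. At least $T/32$ contacts are left. Summing Lemma~\ref{lem:monoupper} over all cells gives
\[
 \frac{T}{32}\cdot\frac{\log r-1}{8}\;\le\; O(KT/r)\cdot O(r)\;=\;O(KT).
\]
Hence $K=\Omega(\log d)$, and $X=(K-1)T=\Omega(T\log d)$.
\end{proof}

The theorem is tight by~\cite{FFPP}; for completeness we give a construction. For $k$ a power of two, we place $k$ red curves above $k$ blue curves such that all $k^2$ bichromatic pairs touch, using $f(k)$ crossings, where $f(1)=0$. To pass from $k$ to $2k$, split the colors into halves $A_1,A_2$ and $B_1,B_2$. From left to right, treat the pairs $(A_1,B_1)$, $(A_1,B_2)$, $(A_2,B_2)$, $(A_2,B_1)$ recursively, each time with the two active halves innermost. Each of the three exchanges of halves costs $k^2$ crossings. Thus $f(2k)=4f(k)+3k^2$, which gives $f(k)=\frac34k^2\log k$. Disjoint copies yield families with $d=k/2$ and $X=O(T\log d)$.

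\begin{corollary}\label{cor:convex}
If the curves can be cut into $n'$ monotone arcs in total and $T/n'$ is sufficiently large, then $X=\Omega(T\log(T/n'))$. In particular, convex curves satisfy $X=\Omega(T\log d)$.
\end{corollary}

\begin{proof}
Remove a tiny neighborhood of each cutting point. This destroys at most $n'$ touching pairs, and Theorem~\ref{thm:mono} applies. In generic coordinates, a closed convex curve consists of two monotone arcs.
\end{proof}

\section{Nearly Tight Bound for General Curves}\label{sec:general}

Arbitrary curves have no common sweep direction, so we replace the slabs by nested cells. Let $C$ be a large constant and put $\rho:=\lceil CK^4\rceil$. We apply Lemma~\ref{lem:cells} with $r_i:=\rho^i$ for $1\le i\le k$, where
\[
 k:=\left\lfloor\frac{\log(d/64)}{\log\rho}\right\rfloor=\Omega\!\left(\frac{\log d}{\log\log d}\right).
\]
Let $P_i$ be the number of pairs of pieces of level $i$ that cross. Then $X\ge P_1\ge\dots\ge P_k\ge0$. We will show:

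\begin{lemma}\label{lem:drop}
For $1\le i<k$ we have $P_i-P_{i+1}=\Omega(T)$.
\end{lemma}

Here is an outline. The count drops when two pieces of level $i+1$ cross in two places that are distinguished at level $i$. We define clusters in which most pairs of carriers cross in this way, and let each contact spread one unit over the pairs that it sees. A large cluster makes its contacts see many pairs, so their shares are small. Therefore no cluster receives more than a constant.

\subsection{Clusters and tangled pairs}

Fix $i$. From now on, pieces, cells, and connectors are those of level $i+1$, and the pieces of level $i$ are called \emph{fragments}. Put $r:=r_{i+1}$ and $s:=c\sqrt{r_i}$. By Lemma~\ref{lem:cells}(b), a fragment meets at most $s$ other fragments. In particular, it contains at most $s$ contacts.

For two pieces $b$ and $b'$, let $\sigma(b,b')$ be the number of crossing pairs that consist of a fragment of $b$ and a fragment of $b'$. The two pieces are \emph{tangled} if $\sigma(b,b')\ge2$. We have
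\begin{equation}\label{eq:drop}
 P_i-P_{i+1}=\sum_{\{b,b'\}\text{ tangled}}\bigl(\sigma(b,b')-1\bigr).
\end{equation}

Let $(b,b')$ be an ordered pair of equally colored pieces in one cell. \emph{Mark} the fragments of $b$ that cross $b'$. Partition $b$ into at most $2\sigma(b,b')+1$ \emph{sections}, namely the marked fragments and the maximal runs of unmarked fragments. Two connectors $(b,a,b')$ and $(b,a',b')$ belong to the same \emph{cluster} if
\begin{itemize}
\item their first contacts lie in the same section of $b$, and
\item the carriers $a$ and $a'$ start at the same hole, and they also end at the same hole.
\end{itemize}
Thus the ordered pair $(b,b')$ has at most $c^2(2\sigma(b,b')+1)$ clusters.

The next lemma plays the part of the biclique $K_{3,m}$ in~\cite{BCDM}. We use it once for each of the two holes. Crossings between the incoming and outgoing parts of arcs tangent to a common curve were exploited in a similar way by Glebsky and Salazar~\cite[Lemma~2]{GS}.

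\begin{lemma}\label{lem:twice}
Let $(b,a,b')$ and $(b,a',b')$ be distinct members of a cluster whose section is unmarked. Then $a$ and $a'$ are tangled, or one of them crosses the fragment of the other that contains its contact with $b$.
\end{lemma}

\begin{proof}
The two contacts divide each of $a$ and $a'$ into an \emph{initial}, a \emph{middle}, and a \emph{final} part. Let $\beta$ be the subarc of $b$ between its contacts with $a$ and $a'$, and define $\beta'\subset b'$ likewise. These two arcs are disjoint because the section is unmarked. Each meets $a\cup a'$ only in its endpoints. Contract $\beta$ to a point $z$ and $\beta'$ to a point $z'$; the resulting space is again the plane.

Both $a$ and $a'$ touch $b$ on the same side, and both run in the direction of $b$. So the four branches at $z$ occur in the cyclic order
\[
 a\text{ arriving},\quad a\text{ leaving},\quad a'\text{ arriving},\quad a'\text{ leaving}
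\]
or its reverse. The same holds at $z'$.

Join the starting points of $a$ and $a'$ through their common hole. Together with the two initial parts, this gives a closed curve $\Gamma$ through $z$. The two middle parts form a closed curve $\Gamma'$ through $z$ and $z'$. Since arriving and leaving branches alternate, $\Gamma$ and $\Gamma'$ cross at $z$. By Lemma~\ref{lem:cells}(b) and (c), and since $a$ and $a'$ are simple, every other common point of $\Gamma$ and $\Gamma'$ is a crossing of the initial part of one carrier with the middle part of the other. Two closed curves cross an even number of times, so there is such a crossing $x$. The same argument at $z'$, with the other hole, gives a crossing $y$ of the final part of one carrier with the middle part of the other.

Say that $x$ lies on the initial part of $a$. The point $y$ lies on the middle or final part of $a$, so the contact of $a$ with $b$ lies between $x$ and $y$. If $x$ and $y$ are in different fragments of $a$, then $\sigma(a,a')\ge2$. Otherwise their common fragment contains that contact, and $a'$ crosses it.
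\end{proof}

For a contact $t$, let $D(t)$ be the number of connectors that use $t$ and have tangled anchors.

\begin{lemma}\label{lem:cluster}
In a cluster of size $m$, all but at most $8s$ connectors satisfy $D(t)\ge m/2$ for both their contacts $t$.
\end{lemma}

\begin{proof}
We may assume that $m>8s$. Then the section of the cluster is unmarked, since a fragment contains at most $s$ contacts. For each carrier, at most $s$ other carriers cross the fragment that contains its first contact. By Lemma~\ref{lem:twice}, at most $ms$ pairs of carriers are not tangled.

Call a carrier \emph{exceptional} if it is tangled with fewer than $m/2$ of the others. It then belongs to more than $m/2-1\ge m/4$ pairs that are not tangled. Hence there are at most $2ms/(m/4)=8s$ exceptional carriers.

Let $(b,a,b')$ be a member whose carrier is not exceptional. Each carrier $a'$ tangled with $a$ yields two connectors with anchors $a$ and $a'$. One is carried by $b$ and uses the first contact of $a$. The other is carried by $b'$ and uses the second. So both contacts have $D(t)\ge m/2$.
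\end{proof}

\subsection{Counting the crossings}

Call a contact $t$ \emph{rich} if $D(t)\ge s$, and \emph{poor} otherwise.

\begin{lemma}\label{lem:rich}
There are at most $200c^2(P_i-P_{i+1})$ rich contacts.
\end{lemma}

\begin{proof}
Each rich contact $t$ pays one unit, in equal shares, to the $D(t)$ connectors that it counts. Consider a cluster of size $m$. Every connector receives at most $2/s$. By Lemma~\ref{lem:cluster}, all but at most $8s$ of them receive at most $4/m$. So the cluster receives at most $16+4=20$.

Only clusters with tangled anchors receive anything. A tangled pair with $\sigma:=\sigma(b,b')\ge2$ has at most $2c^2(2\sigma+1)\le10c^2(\sigma-1)$ clusters, counting both orders. The claim follows from~\eqref{eq:drop}.
\end{proof}

\begin{lemma}\label{lem:poor}
If $C$ is sufficiently large, there are at most $T/32$ poor contacts.
\end{lemma}

\begin{proof}
In each cluster, at most $8s$ connectors use a poor contact. This is trivial if the cluster has size $m\le8s$, and otherwise it follows from Lemma~\ref{lem:cluster} because $m/2\ge s$.

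A cell has $O(r)$ pairs of pieces and at most $r$ crossings, so $\sum(2\sigma(b,b')+1)=O(r)$ over its pairs. It therefore has $O(r)$ clusters. By Observation~\ref{obs:count}, with $N=O(\sqrt r)$ and $Z=O(sr)$, the number of poor contacts in the cell is
\[
 O\bigl(r^{3/4}s^{1/2}\bigr)=O\bigl(r^{3/4}r_i^{1/4}\bigr)=O\bigl(r\rho^{-1/4}\bigr).
\]
Summing over the $O(KT/r)$ cells gives $O(KT\rho^{-1/4})=O(C^{-1/4}T)$, where the implied constant does not depend on $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drop}]
There are at least $T/16$ contacts, so at least $T/32$ are rich by Lemma~\ref{lem:poor}. Lemma~\ref{lem:rich} gives $P_i-P_{i+1}\ge T/(6400c^2)$.
\end{proof}

\begin{theorem}\label{thm:general}
There are constants $\varepsilon,d_0>0$ such that any $n$ curves in general position with $T\ge d_0n$ touching pairs have at least
\[
 \varepsilon\,T\,\frac{\log(T/n)}{\log\log(T/n)}
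\]
crossings.
\end{theorem}

\begin{proof}
If $K>\log d$ there is nothing to prove. Otherwise Lemma~\ref{lem:drop} gives $X\ge P_1-P_k=\Omega((k-1)T)$, and $k=\Omega(\log d/\log\log d)$.
\end{proof}

We return to the problem of Richter and Thomassen.

\begin{corollary}\label{cor:rt}
Any $n$ pairwise intersecting closed curves in general position have at least $(1-O(\log\log n/\log n))\,n^2$ intersection points. If the curves are convex, they have at least $(1-O(1/\log n))\,n^2$.
\end{corollary}

\begin{proof}
Two closed curves that intersect but do not touch have at least two common points. So there are at least $n(n-1)-T$ intersection points. We are done if $X\ge n^2$ or $T\le n^{3/2}$. Otherwise $\sqrt n\le d\le n$, and Theorem~\ref{thm:general} gives $T=O(n^2\log\log n/\log n)$. For convex curves, Corollary~\ref{cor:convex} gives $T=O(n^2/\log n)$.
\end{proof}

\section{Conclusions and Open Questions}

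Anchored clusters, together with a weighted count of their overlap, determine how many crossings are forced by touchings among monotone curves. For arbitrary curves they determine this number up to a factor of $\log\log d$. We leave the following questions open:
\begin{itemize}
\item Can this factor be removed? It arises only because consecutive levels in Section~\ref{sec:general} differ by a ratio of $\Theta(K^4)$. Section~\ref{sec:mono} works with ratio $2$, but relies on the fact that a vertical line meets each curve at most once.
\item Do $n$ pairwise intersecting closed curves always have $n^2-O(n)$ intersection points or more? Our bounds count all crossings, whereas this question concerns only those beyond the first two of each pair.
\item What is the best constant in Theorem~\ref{thm:mono}? We have made no attempt to optimize it.
\end{itemize}

\end{document}
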